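\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_+(\Omega)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HK}{\mathsf{HK}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\title{Generalized geodesics for unbalanced optimal transport\\ and contraction of the implicit Euler step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct \emph{generalized geodesics} for unbalanced optimal transport, whose existence was left open by Laschos and Mielke. They are adapted to the quadratic cost with Kullback--Leibler penalties, which defines a distance whose length metric is the Hellinger--Kantorovich distance $\HK$. The squared distance, the porous medium energies and the maximal density constraint are convex along these curves in every dimension. We deduce that the corresponding implicit Euler step is Lipschitz for $\HK$, with the optimal constant. In particular, the unbalanced projection onto densities bounded by one is nonexpansive. We also show that the choice of the cost matters: in dimension at least two, the step defined by $\HK$ itself is not Lipschitz, nor H\"older with any exponent above $2/3$.
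\end{abstract}

\section{Introduction}

\subsection{Motivation}
A large class of models in which mass is both moved and created can be written as
\begin{equation}\label{eq:pde}
\partial_t\rho=\nabla\cdot(\rho\nabla p)-4p\rho,\qquad p=\frac{\delta F}{\delta\rho},
\end{equation}
on a domain $\Omega\subset\R^d$ with no-flux boundary conditions. These equations are the gradient flows of the energy $F$ for the Hellinger--Kantorovich, or Wasserstein--Fisher--Rao, distance $\HK$ of \cite{CPSV,KMV,LMS18}. The energy $\int(\rho^m-\lambda\rho)$ gives a porous medium equation with logistic growth. The energy $-\lambda\rho(\Omega)$ under the constraint $\rho\le1$ gives a Hele-Shaw model of tumor growth \cite{PQV,CDM}.

When mass is conserved, the theory of Ambrosio, Gigli and Savar\'e \cite{AGS} is built on \emph{generalized geodesics}. These are curves along which the energy and the squared Wasserstein distance to a given base measure are convex at the same time. They give existence, uniqueness and optimal error estimates for the implicit Euler scheme. It was shown very recently that they also make each step of the scheme a contraction \cite{CCFDNS}.

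For unbalanced transport this tool has been missing. Laschos and Mielke \cite{LM} point out that no suitable generalization of geodesics is known, and that ``there are no ideas how to approach this question in the case of unbalanced transport''. They construct the flows \eqref{eq:pde} by another method, based on density bounds and semiconcavity.

We provide such curves. The point is to measure one step of the scheme with the quadratic cost $|x-y|^2$ instead of the cost $-\log\cos^2|x-y|$ that defines $\HK$. This has three consequences:
\begin{itemize}
\item for the geometry, the convexity assumption of \cite[Chapter 4]{AGS} holds exactly, with no bound on the densities or on the diameter of $\Omega$;
\item for stability, every step is Lipschitz for $\HK$ on all measures, with the constant that one has in a Hilbert space, whereas the step defined by $\HK$ is not Lipschitz;
\item for computations, the errors made at successive steps simply add up, even when the iterates are replaced by atomic measures.
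\end{itemize}

\subsection{Background and main result}
Throughout, $\Omega\subset\R^d$ is a compact convex set with nonempty interior, and $\M$ is the set of finite nonnegative measures on $\Omega$ with the weak topology. We identify absolutely continuous measures with their densities. The relative entropy is $\mathcal H(\gamma|\mu)=\int(\sigma\log\sigma-\sigma+1)\,d\mu$ if $\gamma=\sigma\mu$, and $+\infty$ if $\gamma\not\ll\mu$.

\begin{definition}[Entropy-transport distances \cite{LMS18}]
For a cost $c\ge 0$ and $\mu,\nu\in\M$, let
\[
T_c(\mu,\nu)=\min_{\gamma\in\mathcal M_+(\Omega^2)}\Big\{\int c\,d\gamma+\mathcal H(\gamma_1|\mu)+\mathcal H(\gamma_2|\nu)\Big\},
\]
where $\gamma_1,\gamma_2$ are the marginals of $\gamma$. We set $\G=\sqrt{T_c}$ for $c=|x-y|^2$, and $\HK=\sqrt{T_c}$ for $c=-\log\cos^2(\min\{|x-y|,\pi/2\})$.
\end{definition}

The distance $\G$ is called Gaussian Hellinger--Kantorovich in \cite{LMS18}, where it is proved that $\HK$ is the length distance induced by $\G$. Given an energy $F$ and a time step $\tau>0$, the step that we study is
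\begin{equation}\label{eq:step}
J_\tau\mu=\operatorname*{argmin}_{\rho\in\M}\Phi_\mu(\rho),\qquad \Phi_\mu(\rho)=2\tau F(\rho)+\G^2(\rho,\mu).
\end{equation}

Let $\K$ consist of the zero function and of all functions
\[
\omega(y)=e^{2\varphi(y)-|y|^2},\qquad \varphi:\R^d\to\R\text{ convex},\quad\nabla\varphi\in\Omega\text{ a.e.}
\]
We will see that $\K$ is convex. To $\omega\in\K\setminus\{0\}$ we associate a map $S$, a displacement $z$ and a growth factor $R$, defined almost everywhere by
\begin{equation}\label{eq:SzR}
S=\nabla\varphi,\qquad z=S-y=\frac{\nabla\omega}{2\omega},\qquad R=\omega\,e^{|z|^2/2}.
\end{equation}
For $\omega=0$ we set $S=y$, $z=0$ and $R=0$.

\begin{definition}[Generalized geodesics]\label{def:gg}
A \emph{base} is a nonzero absolutely continuous measure $\mu\in\M$. For $\omega\in\K$ we set $\rho^\mu_\omega=S_\#(R^2\mu)$, and we call $\omega$ a \emph{potential} of this measure with base $\mu$. A \emph{generalized geodesic} with base $\mu$ is a curve
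\[
\rho_t=\rho^\mu_{(1-t)\omega_0+t\omega_1},\qquad t\in[0,1],\quad\omega_0,\omega_1\in\K.
\]
A functional $E$ is \emph{convex along generalized geodesics} if $E(\rho_t)\le(1-t)E(\rho_0)+tE(\rho_1)$ for all such curves and all bases.
\end{definition}

We consider three families of energies.
\begin{itemize}
\item[(E1)] Internal energies $\int_\Omega f(\rho)\,dx$, set to $+\infty$ if $\rho$ is not absolutely continuous, where $f(s)=\sup_i a_is^{m_i}$ for a nonempty family of numbers $a_i>0$, $m_i>1$. Examples are $s^m$ with $m>1$, $e^s-1-s$ and $-\log(1-s)-s$.
\item[(E2)] The indicator (with values $0$ and $+\infty$) of the constraint $\rho\le b$, where $b>0$ is continuous and $|x|^2-\log b$ is convex on $\Omega$. An example is $b=1$.
\item[(E3)] Potential energies $\int U\,d\rho$, where $U>0$ is continuous and $|x|^2+\log U$ is convex on $\Omega$. Every $C^2$ function is of this kind after adding a large constant.
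\end{itemize}

\begin{maintheorem}\label{thm:main}
The following hold in every dimension.
\begin{itemize}
\item[(a)] For every base $\mu$, any $\rho_0,\rho_1\in\M$ are joined by a generalized geodesic, and along every such curve
\[
\G^2(\rho_t,\mu)\le(1-t)\,\G^2(\rho_0,\mu)+t\,\G^2(\rho_1,\mu)-t(1-t)\,\G^2(\rho_0,\rho_1).
\]
\item[(b)] Finite sums of energies {\rm(E1)--(E3)} are lower semicontinuous and convex along generalized geodesics.
\item[(c)] Let $E:\M\to[0,+\infty]$ be proper, lower semicontinuous and convex along generalized geodesics. Let $F(\rho)=E(\rho)-\lambda\rho(\Omega)$ with $\lambda\in\R$, and let $2\lambda\tau<1$. Then \eqref{eq:step} has a unique minimizer for every $\mu\in\M$, and
\begin{equation}\label{eq:contraction}
\HK(J_\tau\mu_0,J_\tau\mu_1)\le\frac{\HK(\mu_0,\mu_1)}{1-2\lambda\tau}\qquad\text{for all }\mu_0,\mu_1\in\M.
\end{equation}
The constant is optimal.
\end{itemize}
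\end{maintheorem}

Two distances appear in \eqref{eq:contraction}: the step is defined with $\G$ and is estimated in $\HK$. The second result shows that $\G$ cannot be replaced by $\HK$ in \eqref{eq:step}, even at the price of a worse constant.

\begin{maintheorem}\label{thm:counter}
Let $d\ge2$ and $F(\rho)=\int f(\rho)\,dx-\lambda\rho(\Omega)$, where $f(s)=s^m$ with $m>1$, or $f$ is the indicator of $[0,1]$. Let $2\lambda\tau<1$. There is $C>0$ such that, for all small $\eps>0$, there are measures $\mu^\pm_\eps$ of mass at most $C$ with the following properties. The functional $2\tau F+\HK^2(\cdot,\mu_\eps^\pm)$ has a unique minimizer $\rho_\eps^\pm$, and
\[
\HK(\mu^+_\eps,\mu^-_\eps)\le C\eps^{3/2},\qquad \HK(\rho^+_\eps,\rho^-_\eps)\ge\eps/C.
\]
\end{maintheorem}

\begin{remark}
With $\lambda=0$, the two theorems say that the $\G$-projection onto $\{\rho\le1\}$ is nonexpansive for $\HK$, while the $\HK$-projection is not Lipschitz. Theorem~\ref{thm:counter} also rules out, for the step defined by $\HK$, any notion of generalized geodesics that would yield contraction as in \cite{CCFDNS}. We do not decide whether the bare inequality of \cite[Assumption 4.0.1]{AGS} can hold for $\HK$, nor whether \eqref{eq:contraction} holds with $\G$ on both sides.
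\end{remark}

\subsection{Short informal derivation}
The following computation is not used in the proofs, but it explains Definition~\ref{def:gg}. The optimality conditions for $\G^2(\rho,\mu)$ say that the mass sitting at $y$ is sent to $S(y)$ and multiplied by $R(y)^2$, where $-\log\omega$ is a dual variable. Moreover
\[
\G^2(\rho,\mu)=\int(1-2\omega+R^2)\,d\mu,\qquad R^2=\omega^2\exp\Big(\frac{|\nabla\omega|^2}{4\omega^2}\Big).
\]
This is a convex function of $\omega$. If $\omega$ moves linearly in time, one finds
\[
\tfrac12\partial_t^2(R^2)=\dot R^2+R^2|\dot S|^2+R^2(z\cdot\dot S)^2\qquad\text{and}\qquad\tfrac12\partial_t^2(R^2)\ge\dot\omega^2+\tfrac14|\nabla\dot\omega|^2 .
\]
The first expression controls the $\HK$-speed of $\rho$. The second is the norm of $\dot\omega$ as a cotangent vector at $\mu$, and it measures how $\G^2$ reacts to a displacement of the base. Having both bounds with constant one is what gives \eqref{eq:contraction}.

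The energies are convex because $S$ is the gradient of a convex function and the matrix $\omega\,DS$ depends concavely on $\omega$. For the cost that defines $\HK$ this structure is lost. The set of points served by a single $y$ may then be disconnected, and this is the mechanism behind Theorem~\ref{thm:counter}.

\subsection{Related work}
In the Wasserstein space, nonexpansiveness of the projection onto $\{\rho\le1\}$ was asked for in \cite{DMSV} and studied in \cite{AM}. It was proved recently by Han and Zhu \cite{HZ}, together with the case of a class of internal energies, and by Cherf et al.\ \cite{CCFDNS} for all functionals convex along generalized geodesics. In Section~\ref{sec:contraction} we follow the idea of \cite{CCFDNS} of differentiating an energy gap along a geodesic of inputs. To our knowledge, no Lipschitz estimate of this kind was known for an unbalanced step.

The internal energies that are convex along the true geodesics of $\HK$ were characterized by Liero, Mielke and Savar\'e \cite{LMS23}. We do not claim to cover all of them. Their gradient flows were constructed in \cite{LM}, and revisited and extended in \cite{Laschos}. The Hele-Shaw flow was identified as a gradient flow in \cite{CDM}.

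L\'eger, Todeschi and Vialard \cite{LTV} observed that nonnegative cross-curvature provides curves along which the squared distance is convex, and that this property lifts from a cone to unbalanced transport. It is related to the convexity of the set of potentials \cite{FKM}. In their language our curves are lifts of $c$-segments of the cone, and Theorem~\ref{thm:main}(a) belongs to that circle of ideas. The new ingredients are the convexity of the energies and the Hilbertian bound in Proposition~\ref{prop:mass}. Finally, Gallou\"et, Ghezzi and Vialard \cite{GGV} showed that the cost of $\HK$ on $\R^d$ violates the Ma--Trudinger--Wang condition. The link between such a violation and disconnected contact sets, which we exploit in Section~\ref{sec:counter}, is due to Loeper \cite{Loeper}.

\subsection{Organization of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:scheme} draws the consequences for the exact and inexact schemes. Section~\ref{sec:counter} contains the explicit example that proves Theorem~\ref{thm:counter}. Three auxiliary lemmas are collected in the appendix.

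\section{Proof of the main result}\label{sec:proof}

\subsection{Entropy-transport problems}
For either cost we write $k=e^{-c/2}$, so that $k(x,y)$ is $e^{-|x-y|^2/2}$ or $\cos(\min\{|x-y|,\pi/2\})$. We also set
\[
\|\phi\|_\mu^2=\int\big(\phi^2+\tfrac14|\nabla\phi|^2\big)\,d\mu .
\]
The facts that we need about the two distances are taken from \cite[Sections 4 and 6--8]{LMS18}.

\begin{theorem}\label{thm:LMS}
\begin{itemize}
\item[(i)] $\G\le\HK$ are complete distances inducing the weak topology, and $\G^2(\mu,0)=\HK^2(\mu,0)=\mu(\Omega)$. The space $(\M,\HK)$ is geodesic. Lipschitz curves have the same metric derivative for $\G$ and $\HK$, and $\HK$ is the length distance induced by $\G$.
\item[(ii)] For both costs,
\[
T_c(\mu,\nu)=\sup\Big\{\int(1-\omega)\,d\mu+\int(1-u)\,d\nu\Big\},
\]
where the supremum is over continuous $\omega,u\ge0$ on $\Omega$ with $\omega(y)u(x)\ge k(x,y)^2$. For the quadratic cost and $\mu,\nu\neq0$ it is attained. An optimal plan then has marginals $\omega\mu$ and $u\nu$, and it is concentrated on $\{\omega(y)u(x)=k(x,y)^2\}$.
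\item[(iii)] A curve $(\mu_t)$ that is $\ell$-Lipschitz for $\HK$ solves $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=g_t\mu_t$ with $\int(|v_t|^2+\frac14g_t^2)\,d\mu_t\le\ell^2$ for a.e.\ $t$. Hence, for $\phi\in C^1(\R^d)$ and $s<t$,
\begin{equation}\label{eq:test}
\Big|\int\phi\,d(\mu_t-\mu_s)\Big|\le2\ell\int_s^t\|\phi\|_{\mu_r}\,dr .
\end{equation}
\end{itemize}
\end{theorem}

By (i) and the triangle inequality, $|\sqrt{\mu(\Omega)}-\sqrt{\nu(\Omega)}|\le\G(\mu,\nu)$. We will also use the following consequence of (ii). If $\nu_i=(S_i)_\#(R_i^2\mathfrak m)$ for some measure $\mathfrak m$ and $R_i\ge 0$, then
\begin{equation}\label{eq:upper}
T_c(\nu_0,\nu_1)\le\int\big(R_0^2+R_1^2-2R_0R_1k(S_0,S_1)\big)\,d\mathfrak m .
\end{equation}
Indeed, every admissible pair satisfies $\omega(S_0)R_0^2+u(S_1)R_1^2\ge2R_0R_1k(S_0,S_1)$.

\subsection{Generalized geodesics}
In this subsection and the next three, $k$ is the Gaussian kernel. We first check that potentials parametrize all measures.

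\begin{proposition}\label{prop:rep}
Let $\mu$ be a base. Every $\rho\in\M$ has a potential $\omega\in\K$ with base $\mu$. For any such potential,
\begin{gather}
\G^2(\rho,\mu)=\rho(\Omega)+\mu(\Omega)-2\int\omega\,d\mu,\label{eq:value}\\
\G^2(\rho,\nu)\ge\G^2(\rho,\mu)+\int(1-\omega)\,d(\nu-\mu)\qquad\text{for all }\nu\in\M.\label{eq:subgrad}
\end{gather}
\end{proposition}

\begin{proof}
The zero measure has the single potential $\omega=0$, and both formulas are then clear. Let $\rho\ne0$.

Take an optimal pair and an optimal plan $\gamma$ for $\G^2(\mu,\rho)$, as in Theorem~\ref{thm:LMS}(ii). We may replace the first function by $\omega(y)=\max_{x\in\Omega}k(x,y)^2/u(x)$. This function belongs to $\K$, with
\[
\varphi(y)=\max_{x\in\Omega}\big\{x\cdot y-\tfrac12|x|^2-\tfrac12\log u(x)\big\}.
\]
For $\gamma$-a.e.\ $(y,x)$, the point $x$ attains this maximum and $\varphi$ is differentiable at $y$. Hence $x=S(y)$ and $u(S)=e^{-|z|^2}/\omega$. From $u\rho=S_\#(\omega\mu)$ we get $\rho=S_\#(\omega^2e^{|z|^2}\mu)=\rho^\mu_\omega$.

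Now let $\omega$ be any potential of $\rho$. Since $R\,k(S,y)=\omega$ and $\int R^2d\mu=\rho(\Omega)$, inequality \eqref{eq:upper} gives ``$\le$'' in \eqref{eq:value}. Define
\[
u(x)=\max_{y\in\Omega}\frac{k(x,y)^2}{\omega(y)}=\max_{y\in\Omega}e^{2(x\cdot y-\varphi(y))-|x|^2}.
\]
By convexity of $\varphi$, for $x=S(y)$ the maximum is attained at $y$. Thus $u(S)R^2=\omega$, and $\int u\,d\rho=\int\omega\,d\mu$. Duality gives, for every $\nu$,
\[
\G^2(\rho,\nu)\ge\int(1-\omega)\,d\nu+\rho(\Omega)-\int\omega\,d\mu .
\]
Taking $\nu=\mu$ proves \eqref{eq:value}, and \eqref{eq:subgrad} follows.
\end{proof}

The next lemma describes a segment of potentials point by point. We denote by $D^2\varphi$ the Alexandrov Hessian and we set
\[
N=\omega\,(\det D^2\varphi)^{1/d}.
\]

\begin{lemma}\label{lem:segment}
The set $\K$ is convex. Let $\omega_0,\omega_1\in\K\setminus\{0\}$, $\omega_t=(1-t)\omega_0+t\omega_1$ and $\theta=t\omega_1/\omega_t$. Then, at almost every $y$,
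\begin{gather}
z_t=(1-\theta)z_0+\theta z_1,\label{eq:zt}\\
\omega_t\beta(z_t)\le(1-t)\,\omega_0\beta(z_0)+t\,\omega_1\beta(z_1)\quad\text{for every convex }\beta:\Omega-y\to\R,\label{eq:persp}\\
N_t\ge(1-t)N_0+tN_1.\label{eq:N}
\end{gather}
\end{lemma}

\begin{proof}
We have $\varphi_t=\frac12\log\big((1-t)e^{2\varphi_0}+te^{2\varphi_1}\big)$, which is convex because sums of log-convex functions are log-convex. Where $\varphi_0$ and $\varphi_1$ are twice differentiable, so is $\varphi_t$, and
\begin{align*}
\nabla\varphi_t&=(1-\theta)\nabla\varphi_0+\theta\nabla\varphi_1,\\
D^2\varphi_t&=(1-\theta)D^2\varphi_0+\theta D^2\varphi_1+2\theta(1-\theta)(S_1-S_0)\otimes(S_1-S_0).
\end{align*}
The first line shows that $\nabla\varphi_t\in\Omega$, so that $\omega_t\in\K$. Since $\K$ is also stable under multiplication by nonnegative constants, it is convex. The first line also gives \eqref{eq:zt}, and then \eqref{eq:persp}, because $\omega_t(1-\theta)=(1-t)\omega_0$ and $\omega_t\theta=t\omega_1$. The second line gives
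\[
\omega_tD^2\varphi_t\ge(1-t)\,\omega_0D^2\varphi_0+t\,\omega_1D^2\varphi_1.
\]
Then \eqref{eq:N} follows, as $\det^{1/d}$ is monotone, concave and $1$-homogeneous on nonnegative symmetric matrices.
\end{proof}

By \eqref{eq:value}, the squared distance to the base differs from the total mass by an affine function of $\omega$. The mass is uniformly convex in two different senses.

\begin{proposition}\label{prop:mass}
Along a generalized geodesic with base $\mu$,
\[
(1-t)\rho_0(\Omega)+t\rho_1(\Omega)-\rho_t(\Omega)\ge t(1-t)\max\big\{\G^2(\rho_0,\rho_1),\ \|\omega_1-\omega_0\|_\mu^2\big\}.
\]
\end{proposition}

\begin{proof}
If $\omega_0=0$, then $\rho_t=t^2\rho_1$ and the left-hand side is $t(1-t)\rho_1(\Omega)$. The claim follows from $R_1^2\ge\omega_1^2(1+|z_1|^2)=\omega_1^2+\frac14|\nabla\omega_1|^2$. The case $\omega_1=0$ is symmetric, so assume that neither potential vanishes.

By \eqref{eq:zt}, $|z_t|^2$ is the average of $|z_0|^2$, $z_0\cdot z_1$ and $|z_1|^2$ with weights $(1-\theta)^2$, $2\theta(1-\theta)$ and $\theta^2$. We apply Jensen's inequality to the exponential and multiply by $\omega_t^2$. As $\omega_0\omega_1e^{z_0\cdot z_1}=R_0R_1k(S_0,S_1)$, this gives
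\[
R_t^2\le(1-t)^2R_0^2+2t(1-t)R_0R_1k(S_0,S_1)+t^2R_1^2,
\]
that is,
\[
(1-t)R_0^2+tR_1^2-R_t^2\ge t(1-t)\big(R_0^2+R_1^2-2R_0R_1k(S_0,S_1)\big).
\]
Integrating against $\mu$ and using \eqref{eq:upper} proves the first bound.

For the second bound, expand
\[
R^2=\omega^2+\tfrac14|\nabla\omega|^2+\sum_{j\ge2}\frac1{j!}\big(\omega|z|^j\big)^2 .
\]
The first two terms form a quadratic form in $\omega$. After integration they contribute exactly $t(1-t)\|\omega_1-\omega_0\|^2_\mu$. Each of the other terms lies below its chord, by \eqref{eq:persp} with $\beta=|\cdot|^j$ and convexity of the square.
\end{proof}

Propositions~\ref{prop:rep} and~\ref{prop:mass} prove Theorem~\ref{thm:main}(a).

\subsection{Convexity of the energies}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
It suffices to treat each family separately. Lower semicontinuity is standard, since $f$ in (E1) is convex, lower semicontinuous and superlinear.

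Let $\mu=g\,dy$ be a base and let $(\rho_t)$ be a generalized geodesic whose endpoints have finite energy. If $\omega_0=0$, then $\rho_t=t^2\rho_1$, and in all three cases $E(0)=0$ and $E(t^2\rho_1)\le tE(\rho_1)$. We can therefore assume that $\omega_0,\omega_1\neq0$.

In cases (E1) and (E2) the endpoints are absolutely continuous. By Lemma~\ref{lem:jacobian}, $N_0,N_1>0$ a.e.\ on $\{g>0\}$. Then $N_t>0$ there by \eqref{eq:N}, so $\rho_t$ is absolutely continuous and
\begin{equation}\label{eq:density}
\rho_t(S_t)=\frac{gR_t^2}{\det D^2\varphi_t}=g\,\frac{\omega_t^{d+2}e^{|z_t|^2}}{N_t^d}\qquad\text{a.e.\ on }\{g>0\}.
\end{equation}

\emph{Case} (E1). By \eqref{eq:density},
\[
\int f(\rho_t)\,dx=\int_{\{g>0\}}\sup_i\Big\{a_i\,\rho_t(S_t)^{m_i}\det D^2\varphi_t\Big\}\,dy .
\]
It is enough to show that each term in the supremum lies below its chord. For an exponent $m>1$ put $j=d(m-1)$. Then
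\[
\rho_t(S_t)^m\det D^2\varphi_t=g^m\,\frac{M_t^{2m+j}}{N_t^{\,j}},\qquad M_t=\omega_t\exp\Big(\frac{m|z_t|^2}{2m+j}\Big).
\]
The function $(M,N)\mapsto M^{2m+j}N^{-j}$ is increasing in $M$ and decreasing in $N$. It is convex, being the $2m$-th power of the perspective function $N(M/N)^{1+j/(2m)}$. Since $M_t\le(1-t)M_0+tM_1$ by \eqref{eq:persp}, we conclude with \eqref{eq:N}.

\emph{Case} (E2). For fixed $y$, the function $B(z)=e^{|z|^2}/b(y+z)$ is log-convex on $\Omega-y$, so its positive powers are convex. By \eqref{eq:density}, the constraint $\rho_t\le b$ is equivalent to
\[
g^{1/d}\big(\omega_tB(z_t)^{1/(d+2)}\big)^{(d+2)/d}\le N_t\qquad\text{a.e.\ on }\{g>0\}.
\]
The left-hand side lies below its chord by \eqref{eq:persp}, and the right-hand side lies above its chord by \eqref{eq:N}. So the constraint passes from $t=0,1$ to every $t$.

\emph{Case} (E3). Now $B(z)=e^{|z|^2}U(y+z)$ is log-convex and $\int U\,d\rho_t=\int(\omega_tB(z_t)^{1/2})^2\,d\mu$. We conclude again by \eqref{eq:persp}.
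\end{proof}

\subsection{One step of the scheme}
From now on $E$, $F$, $\lambda$ and $\tau$ are as in Theorem~\ref{thm:main}(c), and we write
\[
\kappa=1-2\lambda\tau>0 .
\]
Since $E\ge0$, we have $\Phi_\mu(\rho)\ge\kappa\rho(\Omega)-2\sqrt{\rho(\Omega)\mu(\Omega)}$. Hence $\Phi_\mu$ has a minimizer, and the minimizers have bounded mass when $\mu$ has bounded mass.

If $\mu$ is a base, then \eqref{eq:value} gives
\[
\Phi_\mu(\rho^\mu_\omega)=2\tau E(\rho^\mu_\omega)+\kappa\,\rho^\mu_\omega(\Omega)+\mu(\Omega)-2\int\omega\,d\mu.
\]
By Proposition~\ref{prop:mass}, along every generalized geodesic with base $\mu$,
\begin{equation}\label{eq:convexPhi}
\Phi_\mu(\rho_t)\le(1-t)\Phi_\mu(\rho_0)+t\Phi_\mu(\rho_1)-\kappa t(1-t)\max\big\{\G^2(\rho_0,\rho_1),\|\omega_1-\omega_0\|^2_\mu\big\}.
\end{equation}
Below, $\mu^\delta$ denotes the regularization of Lemma~\ref{lem:smooth}, which is always a base.

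\begin{proposition}[Discrete variational inequality]\label{prop:evi}
For every $\mu\in\M$ the minimizer $J_\tau\mu$ is unique, $J_\tau\mu^\delta\to J_\tau\mu$ as $\delta\to0$, and
\begin{equation}\label{eq:evi}
\Phi_\mu(\sigma)-\Phi_\mu(J_\tau\mu)\ge\kappa\,\G^2(\sigma,J_\tau\mu)\qquad\text{for all }\sigma\in\M .
\end{equation}
If $\mu$ is a base, and $\omega$, $\tilde\omega$ are any potentials of $J_\tau\mu$, $\sigma$ with this base, then also
\begin{equation}\label{eq:evi2}
\Phi_\mu(\sigma)-\Phi_\mu(J_\tau\mu)\ge\kappa\,\|\tilde\omega-\omega\|_\mu^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be a base. In \eqref{eq:convexPhi}, take for $\rho_0$ a minimizer and $\rho_1=\sigma$. Use $\Phi_\mu(\rho_t)\ge\Phi_\mu(\rho_0)$, divide by $t$ and let $t\to0$. This gives \eqref{eq:evi} and \eqref{eq:evi2}, and \eqref{eq:evi} implies uniqueness.

For a general $\mu$, the measures $J_\tau\mu^\delta$ have bounded mass. Let $\rho$ be a cluster point as $\delta\to0$. By lower semicontinuity of $F$ and continuity of $\G$, inequality \eqref{eq:evi} for $\mu^\delta$ passes to the limit and gives $\Phi_\mu(\sigma)-\Phi_\mu(\rho)\ge\kappa\G^2(\sigma,\rho)$ for all $\sigma$. So $\rho$ is the unique minimizer of $\Phi_\mu$, and the whole family converges to it.
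\end{proof}

\subsection{Proof of contraction}\label{sec:contraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $(\mu_t)_{t\in[0,1]}$ be an $\HK$-geodesic from $\mu_0$ to $\mu_1$, and let $\ell=\HK(\mu_0,\mu_1)$. Fix $\delta\in(0,1)$ and set $\nu_t=\mu_t^\delta$. By Lemma~\ref{lem:smooth}, this curve of bases is $\ell$-Lipschitz for $\HK$. It is also Lipschitz in $L^2(\Omega)$, hence differentiable in $L^2(\Omega)$ at almost every $t$. At such a time, \eqref{eq:test} gives
\begin{equation}\label{eq:dot}
\Big|\int\phi\,\dot\nu_t\,dy\Big|\le2\ell\,\|\phi\|_{\nu_t}
\end{equation}
for $\phi\in C^1$. Since $\nu_t$ is bounded, this extends to Lipschitz $\phi$ by density in $H^1$.

Let $\sigma=J_\tau\nu_0$ and consider, as in \cite{CCFDNS}, the gap
\[
e(t)=\Phi_{\nu_t}(\sigma)-\min\Phi_{\nu_t}\ge0,\qquad e(0)=0 .
\]
The minimizers have uniformly bounded mass, so $e$ is Lipschitz. Fix $t\in(0,1)$ at which $e$ and $\nu$ are differentiable, and let $\rho=J_\tau\nu_t$. Let $\tilde\omega$ be a potential of $\sigma$ with base $\nu_t$. For $s<t$, let $\omega^s$ be a potential of $\rho$ with base $\nu_s$. We have $e(s)\ge\Phi_{\nu_s}(\sigma)-\Phi_{\nu_s}(\rho)$, with equality at $s=t$. Using \eqref{eq:subgrad} twice,
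\begin{align*}
e(t)-e(s)&\le\big[\G^2(\sigma,\nu_t)-\G^2(\sigma,\nu_s)\big]+\big[\G^2(\rho,\nu_s)-\G^2(\rho,\nu_t)\big]\\
&\le\int(1-\tilde\omega)\,d(\nu_t-\nu_s)+\int(1-\omega^s)\,d(\nu_s-\nu_t)=\int(\omega^s-\tilde\omega)\,d(\nu_t-\nu_s).
\end{align*}
By Lemma~\ref{lem:compact}, along a sequence $s\uparrow t$ the functions $\omega^s$ converge uniformly on $\Omega$ to a potential $\omega$ of $\rho$ with base $\nu_t$. We divide by $t-s$ and pass to the limit. With \eqref{eq:dot} and \eqref{eq:evi2} we obtain
\[
e'(t)\le\int(\omega-\tilde\omega)\,\dot\nu_t\,dy\le2\ell\,\|\omega-\tilde\omega\|_{\nu_t}\le2\ell\sqrt{e(t)/\kappa}.
\]
Thus $\sqrt{e+\eps}$ has derivative at most $\ell/\sqrt\kappa$ for every $\eps>0$, and $e(1)\le\ell^2/\kappa$. By \eqref{eq:evi}, $\kappa\,\G^2(J_\tau\nu_0,J_\tau\nu_1)\le e(1)$. Letting $\delta\to0$ and using Proposition~\ref{prop:evi}, we find
\[
\G(J_\tau\mu_0,J_\tau\mu_1)\le\HK(\mu_0,\mu_1)/\kappa .
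\]

This holds for every pair of measures, in particular for any two points of the geodesic $(\mu_t)$. So the curve $t\mapsto J_\tau\mu_t$ has $\G$-length at most $\ell/\kappa$. As $\HK$ is the length distance of $\G$, we get \eqref{eq:contraction}.

Finally, let $E=0$. Then $\Phi_\mu(\rho)\ge\kappa\rho(\Omega)+\mu(\Omega)-2\sqrt{\rho(\Omega)\mu(\Omega)}\ge(1-1/\kappa)\mu(\Omega)$, and by \eqref{eq:upper} this value is attained at $\rho=\kappa^{-2}\mu$. Hence $J_\tau\mu=\kappa^{-2}\mu$, and \eqref{eq:contraction} is an equality because $\HK^2$ is $1$-homogeneous.
\end{proof}

\section{Convergence of the scheme}\label{sec:scheme}
We now iterate the step. In this section $\lambda\ge0$, and $E$ is as in Theorem~\ref{thm:main}(c) and is finite only on absolutely continuous measures. We write $|\partial F|$ for the metric slope with respect to $\G$.

\begin{corollary}\label{cor:flow}
The triple $(\M,\G,F)$ satisfies \cite[Assumption 4.0.1]{AGS} with convexity parameter $-2\lambda$. Moreover:
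\begin{itemize}
\item[(i)] For $\rho_0\in\overline{\dom F}$ the limit $\mathsf S_t\rho_0=\lim_{n}(J_{t/n})^n\rho_0$ exists. The map $\mathsf S_t$ is $e^{2\lambda t}$-Lipschitz both for $\G$ and for $\HK$, and $t\mapsto\mathsf S_t\rho_0$ is a curve of maximal slope of $F$ for $\HK$ on $(0,\infty)$.
\item[(ii)] Let $\rho_0\in\dom F$ with $|\partial F|(\rho_0)<\infty$, and let $4\lambda\tau\le1$. Let $(\tilde\rho_n)$ be any sequence in $\M$ with $\tilde\rho_0=\rho_0$ and $\HK(\tilde\rho_{n+1},J_\tau\tilde\rho_n)\le\delta$ for $(n+1)\tau\le T$. Then
\[
\G(\tilde\rho_n,\mathsf S_{n\tau}\rho_0)\le C\Big(\tau\,|\partial F|(\rho_0)+\frac\delta\tau\Big)\qquad\text{for }n\tau\le T,
\]
where $C$ depends only on $\lambda$ and $T$.
\end{itemize}
\end{corollary}

\begin{proof}
The assumption requires, for all $\mu,\rho_0,\rho_1\in\dom F$, a curve from $\rho_0$ to $\rho_1$ along which $F+\frac1{2\tau}\G^2(\cdot,\mu)$ is $(\frac1\tau-2\lambda)$-convex for every $\tau$ with $2\lambda\tau<1$. If $\mu\ne0$, this is \eqref{eq:convexPhi} divided by $2\tau$. If $\mu=0$, then $\Phi_0(\rho)=2\tau E(\rho)+\kappa\rho(\Omega)$, and by Proposition~\ref{prop:mass} a generalized geodesic with any base will do. The space is complete and $F$ is bounded below on bounded sets.

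By \cite[Theorem 4.0.4]{AGS}, the limit exists, $\mathsf S_t$ is $e^{2\lambda t}$-Lipschitz for $\G$, and the trajectories are locally Lipschitz curves of maximal slope for $\G$. The Lipschitz bound for $\HK$ follows from \eqref{eq:contraction}, since $(1-2\lambda t/n)^{-n}\to e^{2\lambda t}$. Metric derivatives are the same for the two distances, and the $\HK$-slope is at most the $\G$-slope. So the trajectories are also of maximal slope for $\HK$.

For (ii), \cite[Theorems 4.0.7 and 4.0.9]{AGS} give $\G(J_\tau^n\rho_0,\mathsf S_{n\tau}\rho_0)\le C\tau|\partial F|(\rho_0)$. By \eqref{eq:contraction} and induction,
\[
\HK(\tilde\rho_n,J_\tau^n\rho_0)\le n\delta\kappa^{-n}\le Te^{4\lambda T}\delta/\tau. \qedhere
\]
\end{proof}

\begin{remark}[The Hele-Shaw model]
Let $E$ be the indicator of $\{\rho\le1\}$ and $\lambda>0$. By \cite{CDM}, the tumor growth system
\[
\partial_t\rho-\nabla\cdot(\rho\nabla p)=4(\lambda-p)_+\rho,\qquad p\ge0,\quad p(1-\rho)=0,\quad 0\le\rho\le1,
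\]
has a unique solution for each $\rho_0\le1$, and this solution satisfies the evolution variational inequality for $F$ in $(\M,\HK)$. When such a flow exists, curves of maximal slope coincide with it \cite[Section 4]{MS}. So this solution is $\mathsf S_t\rho_0$.

Here $|\partial F|(\rho_0)\le2\lambda\sqrt{\rho_0(\Omega)}$ for every $\rho_0\le1$, so part (ii) needs no regularity of the datum. Suppose that after each step the mass is moved to the nearest point of a grid, at distance at most $h$. The masses stay bounded, by \eqref{eq:contraction} and $J_\tau0=0$, so \eqref{eq:upper} gives $\delta\le Ch$. The resulting scheme on atomic measures has error $O(\tau+h/\tau)$.
\end{remark}

\section{Test case: a ring and two atoms}\label{sec:counter}
In this section we prove Theorem~\ref{thm:counter}. The kernel is now $k(x,y)=\cos(\min\{|x-y|,\pi/2\})$, and still $\kappa=1-2\lambda\tau$.

\subsection{Explicit minimizers}
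For $v\ge0$ set
\[
\Gamma(v)=\Big(\frac{\kappa(v^2-1)_+}{2\tau m}\Big)^{\frac1{m-1}}\quad\text{if }f(s)=s^m,\qquad\Gamma(v)=\mathbf 1_{\{v>1\}}\quad\text{for the constraint}.
\]
The function $\Gamma$ is nondecreasing and vanishes on $[0,1]$. For $v\ne1$, the number $\Gamma(v)$ is the unique minimizer of $s\mapsto2\tau f(s)+\kappa(1-v^2)s$ on $[0,\infty)$.

\begin{lemma}\label{lem:explicit}
Let $Y\subset\Omega$ be compact, let $w:Y\to(0,\infty)$ be continuous, and let
\[
v(x)=\max\Big\{\tfrac12,\ \max_{y\in Y}w(y)k(x,y)\Big\}.
\]
Assume that $\{v=1\}$ is Lebesgue negligible, and let $T:\{v>1\}\to Y$ be a Borel map attaining the inner maximum. Define
\[
\rho=\Gamma(v),\qquad\mu=T_\#(R^2\rho),\qquad R=\kappa\,v\,w(T).
\]
Then $\rho$ is the unique minimizer of $2\tau F+\HK^2(\cdot,\mu)$.
\end{lemma}

\begin{proof}
Let $u=\kappa v^2$ and $\omega(y)=\max_{x\in\Omega}k(x,y)^2/u(x)$. On $Y$ we have $\omega\le1/(\kappa w^2)$, with equality at every point $T(x)$. Hence $R\,k(x,T)=u$ and $\omega(T)R^2=u$ on $\{v>1\}$. By \eqref{eq:upper},
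\[
\HK^2(\rho,\mu)\le\int(1+R^2-2u)\,d\rho=\int(1-u)\,d\rho+\int(1-\omega)\,d\mu .
\]
On the other hand, duality gives for every $\sigma\in\dom F$
\[
2\tau F(\sigma)+\HK^2(\sigma,\mu)\ge\int_\Omega\big(2\tau f(\sigma)+\kappa(1-v^2)\sigma\big)\,dx+\int(1-\omega)\,d\mu .
\]
By the previous display, equality holds for $\sigma=\rho$. The right-hand side is minimized only at $\sigma=\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
We place two atoms at distance $2\eps$ from each other, at the center of a ring. The ring takes over the middle hyperplane, so the two atoms serve two regions that stay a fixed distance apart.

\paragraph{The configuration.}
Write $x=(x_1,x')$ and $\bar x=(-x_1,x')$. After a translation, $B(0,4r)\subset\Omega$ for some $0<r\le1/10$. Let $\Sigma=\{x_1=0,\ |x'|=r\}$, which is a pair of points if $d=2$.

The function $h(t)=-\log\cos\sqrt t=t/2+t^2/12+\cdots$ has positive Taylor coefficients. Hence $h'\ge1/2$, and $h(2r^2)>2h(r^2)$, that is, $\cos(\sqrt2r)<\cos^2r$. We can therefore fix $q\in(0,\sqrt2r)$ with $\cos q<\cos^2r$. Set
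\[
v_\Sigma(x)=\frac{\max_{y\in\Sigma}k(x,y)}{\cos q},\qquad V_{\xi,\eps}(x)=\frac{e^\xi\,k(x,\eps e_1)}{\cos r}.
\]
We have $\{v_\Sigma\ge1\}\subset B(0,3r)$ and $\{V_{0,0}\ge1\}=\bar B(0,r)$. At a point with $x_1=0$ and $|x'|=s\le2r$,
\[
\frac{v_\Sigma}{V_{0,0}}=\frac{\cos r}{\cos q}\,(\cos r+\sin r\tan s)\ge\frac{\cos^2r}{\cos q}>1 .
\]
Also $v_\Sigma(re_1)=\cos(\sqrt2r)/\cos q<1$. By continuity there are $a\in(0,r/2)$ and $\xi_0,\eps_0>0$ such that, for $0\le\xi\le\xi_0$ and $0<\eps\le\eps_0$:
\begin{itemize}
\item[(1)] $V_{\xi,\eps}<1$ outside $B(0,2r)$;
\item[(2)] $V_{\xi,\eps}<v_\Sigma$ on $B(0,2r)\cap\{|x_1|\le a\}$;
\item[(3)] $v_\Sigma<1$ on the ball $B=B(re_1,a)$.
\end{itemize}
For $x\in B(0,2r)$ with $x_1>a$ we have, in addition,
\begin{equation}\label{eq:side}
\log\frac{V_{\xi,\eps}(x)}{V_{\xi,\eps}(\bar x)}=h(|x+\eps e_1|^2)-h(|x-\eps e_1|^2)\ge2\eps x_1>a\eps .
\end{equation}

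Let $\xi\in[0,\xi_0-a\eps]$, to be chosen below. We apply Lemma~\ref{lem:explicit} with $Y=\Sigma\cup\{\pm\eps e_1\}$ and
\[
w=\frac1{\cos q}\ \text{ on }\Sigma,\qquad w(\eps e_1)=\frac{e^{\xi+a\eps}}{\cos r},\qquad w(-\eps e_1)=\frac{e^\xi}{\cos r},
\]
breaking ties in favor of $\Sigma$. The set $\{v=1\}$ is contained in two spheres and in $\{\operatorname{dist}(\cdot,\Sigma)=q\}$, so it is negligible. We obtain measures $\mu^+$ and $\rho^+$, supported in $B(0,3r)$ and of mass bounded independently of $\eps$. Let $\mu^-$ and $\rho^-$ be their images under $x\mapsto\bar x$. They are given by the same lemma with the weights of the two atoms exchanged.

By (1), (2) and \eqref{eq:side}, the map $T$ takes the value $\eps e_1$ only in $\{x_1>a\}$, and the value $-\eps e_1$ only in $\{x_1<-a\}$. Hence
\begin{equation}\label{eq:rhopm}
\rho^+=\Gamma\big(\max\{v_\Sigma,V_{\xi+a\eps,\eps}\}\big),\qquad\rho^-=\Gamma\big(\max\{v_\Sigma,V_{\xi,\eps}\}\big)\qquad\text{on }\{x_1>0\}.
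\end{equation}

\paragraph{The inputs are close.}
The masses that $\mu^+$ gives to $\eps e_1$ and $-\eps e_1$ are $\mathfrak m_\eps(\xi+a\eps)$ and $\mathfrak m_\eps(\xi)$, where
\[
\mathfrak m_\eps(\xi)=\frac{\kappa^2e^{2\xi}}{\cos^2r}\int_{\{x_1>0,\ V_{\xi,\eps}>v_\Sigma\}}V_{\xi,\eps}^2\,\Gamma(V_{\xi,\eps})\,dx .
\]
This function is nondecreasing on $[0,\xi_0]$ and bounded uniformly in $\eps$. The interval $[0,\xi_0]$ contains $\lfloor\xi_0/(a\eps)\rfloor$ consecutive intervals of length $a\eps$. So we can choose $\xi$ with
\[
\Delta:=\mathfrak m_\eps(\xi+a\eps)-\mathfrak m_\eps(\xi)\le C\eps .
\]
The reflection fixes every point of $\Sigma$, so $\mu^+-\mu^-=\Delta(\delta_{\eps e_1}-\delta_{-\eps e_1})$. Moving the mass $\Delta$ and leaving the rest in place, \eqref{eq:upper} gives
\[
\HK^2(\mu^+,\mu^-)\le2\Delta(1-\cos2\eps)\le C\eps^3 .
\]

\paragraph{The outputs are not.}
By \eqref{eq:rhopm}, $\rho^+\ge\rho^-$ on $\{x_1>0\}$. By (3), $\rho^+-\rho^-=\Gamma(V_{\xi+a\eps,\eps})-\Gamma(V_{\xi,\eps})$ on $B$. We claim that, if $\xi_0$ and $\eps_0$ were chosen small enough with respect to $a$, then
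\begin{equation}\label{eq:gain}
\int_B(\rho^+-\rho^-)\,dx\ge\eps/C .
\end{equation}
In the power case, take $\eps_0\le a/8$. On the ball $B((r-a/2)e_1,a/4)\subset B$, the function $V_{\xi,\eps}$ then stays in a fixed compact subset of $(1,\infty)$. There $\partial_\xi\Gamma(V_{\xi,\eps})$ is bounded below by a positive constant, which gives \eqref{eq:gain}.

In the case of the constraint, $\Gamma(V_{\xi,\eps})$ is the indicator of the ball with center $\eps e_1$ and radius $\varrho(\xi)=\arccos(e^{-\xi}\cos r)$, and $\varrho'=\cot\varrho\ge1$. For small $\xi_0$ and $\eps_0$, the boundaries of all these balls meet $B(re_1,a/2)$. So $\rho^+-\rho^-$ is, on $B$, the indicator of a shell of thickness at least $a\eps$ crossing $B(re_1,a/2)$. This gives \eqref{eq:gain} again.

Fix a smooth $\phi\ge0$, supported in $\{x_1>0\}$ and equal to $1$ on $B$. Apply \eqref{eq:test} to an $\HK$-geodesic from $\rho^-$ to $\rho^+$, along which the mass is bounded. Together with \eqref{eq:gain}, this gives
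\[
\eps/C\le\int\phi\,d(\rho^+-\rho^-)\le C\,\HK(\rho^+,\rho^-),
\]
and the proof is complete.\qed

\begin{remark}
The failure is not caused by the singularity of $\mu^\pm_\eps$. Since the minimizer for $\mu_\eps^\pm$ is unique, compactness shows that any minimizers for the regularizations $(\mu_\eps^\pm)^\delta$ converge to $\rho_\eps^\pm$ as $\delta\to0$. So Theorem~\ref{thm:counter} also excludes a H\"older estimate with exponent above $2/3$ on smooth positive densities of bounded mass.
\end{remark}

\appendix
\section{Appendix}

\subsection{Tools of measure theory}
The following change of variables formula is due to McCann \cite[Section 4]{McCann}; see also \cite[Lemma 5.5.3]{AGS}.

\begin{lemma}\label{lem:jacobian}
Let $\varphi:\R^d\to\R$ be convex and let $\nu=g\,dy$ be a finite nonnegative measure. Then $\rho=(\nabla\varphi)_\#\nu$ is absolutely continuous if and only if $\det D^2\varphi>0$ $\nu$-a.e. In that case $\rho(\nabla\varphi)\det D^2\varphi=g$ $\nu$-a.e., and for Borel $f\ge0$ with $f(0)=0$,
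\[
\int f(\rho)\,dx=\int_{\{g>0\}}f\big(\rho(\nabla\varphi)\big)\det D^2\varphi\,dy .
\]
\end{lemma}

\subsection{Technical lemmas}
Fix a smooth probability density $\eta$ with compact support in the interior of $\Omega$. For $\mu\in\M$ and $\delta\in(0,1)$, define on $\Omega$ the density
\[
\mu^\delta(x)=\delta+\int\delta^{-d}\,\eta\Big(\frac{x-(1-\delta)y}{\delta}\Big)\,d\mu(y).
\]

\begin{lemma}\label{lem:smooth}
The density $\mu^\delta$ is smooth and positive, $\mu^\delta\to\mu$ weakly as $\delta\to0$, and $\HK(\mu^\delta,\nu^\delta)\le\HK(\mu,\nu)$. If $(\mu_t)_{t\in[0,1]}$ is Lipschitz for $\HK$, then $(\mu_t^\delta)$ is Lipschitz in $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The measure $\mu^\delta-\delta\,dx$ is the image of $\mu\otimes\eta$ under $(y,y')\mapsto(1-\delta)y+\delta y'$. This map takes values in $\Omega$ by convexity, and the weak convergence follows.

Given a plan $\gamma$ for $(\mu,\nu)$, take the image of $\gamma\otimes\eta$ under
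\[
(y_0,y_1,y')\mapsto\big((1-\delta)y_0+\delta y',\ (1-\delta)y_1+\delta y'\big),
\]
and add $\delta$ times the image of the Lebesgue measure on $\Omega$ under $x\mapsto(x,x)$. The transport cost does not increase, because $c$ is a nondecreasing function of the distance and vanishes on the diagonal. The entropies do not increase either, because $\mathcal H$ is subadditive and does not increase under image measures. Hence $\HK(\mu^\delta,\nu^\delta)\le\HK(\mu,\nu)$.

The last claim follows from \eqref{eq:test}, applied to the kernel in the definition of $\mu^\delta(x)$ as a function of $y$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\nu_n$ and $\nu$ be bases with $\nu_n\to\nu$ in $L^1(\Omega)$, and let $\omega_n$ be a potential of a fixed measure $\rho$ with base $\nu_n$. Then a subsequence of $(\omega_n)$ converges uniformly on $\Omega$ to a potential of $\rho$ with base $\nu$.
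\end{lemma}

\begin{proof}
If $\rho=0$, then $\omega_n=0$ and there is nothing to prove. Otherwise let $D=\operatorname{diam}\Omega$. On $\Omega$ we have $|z_n|\le D$ and $|\nabla\log\omega_n|\le2D$, so $\max_\Omega\omega_n\le e^{2D^2}\min_\Omega\omega_n$. Since $\rho(\Omega)=\int\omega_n^2e^{|z_n|^2}d\nu_n$ and $\nu_n(\Omega)\to\nu(\Omega)>0$, the functions $\log\omega_n$ are uniformly bounded on $\Omega$.

The convex functions $\varphi_n$ are therefore uniformly bounded on $\Omega$, and their gradients lie in $\Omega$. A subsequence converges locally uniformly on $\R^d$ to a convex function $\varphi$, and $\nabla\varphi_n\to\nabla\varphi$ almost everywhere. The corresponding $\omega$ belongs to $\K$. By dominated convergence, for every continuous $\phi$,
\[
\int\phi\,d\rho=\int\phi(S_n)R_n^2\,d\nu_n\longrightarrow\int\phi(S)R^2\,d\nu ,
\]
so $\rho=\rho^\nu_\omega$.
\end{proof}

\begin{thebibliography}{99}
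\small

\bibitem{AM} A.~Adve and A.~R.~M\'esz\'aros. On nonexpansiveness of metric projection operators on Wasserstein spaces. arXiv:2009.01370.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{CCFDNS} S.~Cherf, F.~Coudreuse, S.~Farinelli, S.~Di~Marino, E.~Naldi and F.~Santambrogio. Contractivity of Wasserstein proximal operators under convexity along generalized geodesics. arXiv:2612.21134.

\bibitem{CDM} L.~Chizat and S.~Di~Marino. A tumor growth model of Hele-Shaw type as a gradient flow. \emph{ESAIM Control Optim. Calc. Var.} 26, 2020. arXiv:1712.06124.

\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer and F.-X.~Vialard. An interpolating distance between optimal transport and Fisher--Rao metrics. \emph{Found. Comput. Math.} 18, 2018.

\bibitem{DMSV} G.~De~Philippis, A.~R.~M\'esz\'aros, F.~Santambrogio and B.~Velichkov. BV estimates in optimal transportation and applications. \emph{Arch. Ration. Mech. Anal.} 219, 2016.

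\bibitem{FKM} A.~Figalli, Y.-H.~Kim and R.~J.~McCann. When is multidimensional screening a convex program? \emph{J. Econom. Theory} 146, 2011.

\bibitem{GGV} T.~Gallou\"et, R.~Ghezzi and F.-X.~Vialard. Regularity theory and geometry of unbalanced optimal transport. arXiv:2112.11056.

\bibitem{HZ} B.-X.~Han and Z.-N.~Zhu. The coupled Bochner method in optimal transport. arXiv:2611.40681.

\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon and D.~Vorotnikov. A new optimal transport distance on the space of finite Radon measures. \emph{Adv. Differential Equations} 21, 2016.

\bibitem{Laschos} V.~Laschos. Convex energies and EVI flows in Hellinger--Kantorovich geometry. arXiv:2611.40057.

\bibitem{LM} V.~Laschos and A.~Mielke. Evolutionary variational inequalities on the Hellinger--Kantorovich and spherical Hellinger--Kantorovich spaces. \emph{Comm. Partial Differential Equations} 51, 2026. arXiv:2207.09815.

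\bibitem{LTV} F.~L\'eger, G.~Todeschi and F.-X.~Vialard. Nonnegative cross-curvature in infinite dimensions: synthetic definition and spaces of measures. arXiv:2409.18112.

\bibitem{LMS18} M.~Liero, A.~Mielke and G.~Savar\'e. Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211, 2018.

\bibitem{LMS23} M.~Liero, A.~Mielke and G.~Savar\'e. Fine properties of geodesics and geodesic $\lambda$-convexity for the Hellinger--Kantorovich distance. \emph{Arch. Ration. Mech. Anal.} 247, 2023.

\bibitem{Loeper} G.~Loeper. On the regularity of solutions of optimal transportation problems. \emph{Acta Math.} 202, 2009.

\bibitem{McCann} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.

\bibitem{MS} M.~Muratori and G.~Savar\'e. Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties. \emph{J. Funct. Anal.} 278, 2020.

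\bibitem{PQV} B.~Perthame, F.~Quir\'os and J.~L.~V\'azquez. The Hele-Shaw asymptotics for mechanical models of tumor growth. \emph{Arch. Ration. Mech. Anal.} 212, 2014.

\end{thebibliography}

\end{document}
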